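\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bd}{\mathrm{BD}}
\newcommand{\upbd}{\widehat{\mathrm{BD}}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\crit}{Crit}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bth}[1]{#1^\circ}
\newcommand{\dth}[1]{#1^{\times}}
\newcommand{\homo}{\xrightarrow{\times}}
\newcommand{\cohomo}{\xrightarrow{\circ}}
\newcommand{\fhR}{\mathcal{R}^\urcorner}
\newcommand{\fcR}{\mathcal{R}^\llcorner}
\newcommand{\flow}{\rightsquigarrow}

\title{Topological simplification by a single elimination step}
\author{Claude}
\date{Autonomous unpublished manuscript}

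\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{forbidden regions} of a persistence pair record what obstructs its removal from a discrete Morse function. Le\'skiewicz, Furmanek, Lipi\'nski and Morozov proved that a pair with disjoint forbidden regions and a unique gradient path can be cancelled while all other off-diagonal pairs and critical values are kept. We give a short, self-contained proof of their theorem. The new function is written down at once, and its pairing is found by regrouping a sum of rank-one matrices. No homotopy, transposition rule or intermediate cancellation is needed.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Cancelling two critical points joined by a single flow line is a basic operation of smooth Morse theory~\cite{Milnor}. Its discrete counterpart, due to Forman~\cite{Forman}, reverses the gradient along the connecting path.

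Persistent homology~\cite{ELZ} suggests which points to cancel, and it adds a requirement: the rest of the persistence diagram should survive. For surfaces, simplification guided by persistence was developed in~\cite{EMP,Attali,BLW}. In any dimension, \emph{shallow} pairs can be cancelled algebraically at no cost to the other pairs, and the \emph{depth poset} describes the orders in which pairs become shallow~\cite{Depth}. The matrices produced by the persistence algorithm also detect when moving a critical value changes the pairing~\cite{BigSteps,TransDepth}.

Le\'skiewicz, Furmanek, Lipi\'nski and Morozov~\cite{LFLM} used these matrices to attach two \emph{forbidden regions} to a pair, and obtained the following criterion for pairs that need not be shallow. Here $\upbd(h)$ is the set of off-diagonal birth-death pairs of $h$, and $\crit(\cV_h)$ is the set of critical cells of its gradient.

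\begin{theorem}[{\cite[Theorem 1]{LFLM}}]\label{thm:main}
Consider a Lefschetz complex $X$ with a discrete Morse function $h$, and a pair $\alpha\in\upbd(h)$. Suppose that the two forbidden regions of $\alpha$ are disjoint and that its cells are joined by a unique gradient path. Then some discrete Morse function $h'$ on $X$ satisfies
\[
\upbd(h')=\upbd(h)\setminus\{\alpha\}
\qquad\text{and}\qquad
h'=h\ \text{ on }\crit(\cV_{h'}).
\]
\end{theorem}

\noindent The statement in~\cite{LFLM} is printed without the hats, but the identity above is the one meant and proved there. If diagonal pairs are counted, the number of pairs is the rank of the boundary matrix and cannot change.

The proof in~\cite{LFLM}, the only one we know of, moves $\alpha$ to the diagonal past one critical cell at a time. It relies on the three transposition rules of~\cite{TransDepth}, on the invariance of pairs and relations under shallow cancellations, on the fact that the regions do not grow during the motion, and on a count of gradient paths before and after the reversal.

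In this work, we compare $h$ with $h'$ directly. We write the Morse boundary matrix as a sum of rank-one terms, one for each pair. Reversing the path is one step of Gaussian elimination, which deletes the term of $\alpha$ and creates cross terms. Disjointness of the regions allows each cross term to be absorbed into a surviving term without moving its pivot (Section~\ref{sec:relations}). It also provides a level at which the function can be flattened without touching another critical cell (Section~\ref{sec:function}).

Several ingredients are known. The sums we use are a way of writing the Bruhat, or U-match, factorization~\cite{Umatch}, and Lemma~\ref{lem:unique} is a form of the Pairing Uniqueness Lemma~\cite{Vineyards}. Lemma~\ref{lem:morse} is a matrix version of the fact that Morse reduction preserves persistence~\cite{MN}; for Morse reduction as elimination, see~\cite{Henselman,BauerRoll}. The effect of a path reversal on the Morse boundary is computed in~\cite{MMP,LFLM}. The flattening is the plateau construction of Bauer, Lange and Wardetzky~\cite{BLW}, carried out at a different level. Our contribution is the link between forbidden regions and elimination, given by Lemma~\ref{lem:dominate} and Proposition~\ref{prop:eliminate}. The known ingredients are also proved here, so that we assume only the definition of the reduction algorithm and elementary linear algebra.

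\section{Preliminaries}\label{sec:preliminaries}

We work in the setting of~\cite{LFLM}. All matrices have entries in $\mathbb Z_2$.

\begin{definition}
A \emph{Lefschetz complex} is a finite set $X$ of cells, graded by $\dim\colon X\to\mathbb N$, with an $X\times X$ matrix $D$ such that $D^2=0$ and $D[x,y]=1$ only if $\dim y=\dim x+1$. When $D[x,y]=1$, we call $x$ a \emph{facet} of $y$, and $y$ a \emph{cofacet} of $x$.

A \emph{discrete Morse function} (dMf) is a map $h\colon X\to\mathbb R$ such that $h(x)\le h(y)$ whenever $x$ is a facet of $y$, and each non-empty level set is either a single cell or a cell together with one of its facets.
\end{definition}

\noindent The level sets form the \emph{gradient} $\cV_h$. Its singletons are the \emph{critical cells}. Its other members are the \emph{vectors}, written $(x,y)$, where the \emph{tail} $x$ is a facet of the \emph{head} $y$. For each facet $x$ of each cell $y$, draw an upward arc $x\to y$ if $(x,y)$ is a vector, and a downward arc $y\to x$ otherwise. A \emph{gradient path} is a directed path with at least one arc, and $y\flow x$ means that one leads from $y$ to $x$.

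The function $h$ is constant along upward arcs and strictly decreases along downward arcs, and two upward arcs are never consecutive. Hence there are no directed cycles, and a path from a critical $(k+1)$-cell $t$ to a critical $k$-cell $s$ has the form
\begin{equation}\label{eq:path}
\rho\colon\quad t=y_0\to x_0\to y_1\to x_1\to\dots\to y_m\to x_m=s,
\end{equation}
where the $(x_{i-1},y_i)$ are vectors. Replacing these vectors and the singletons $s,t$ with $(x_0,y_0),\dots,(x_m,y_m)$ gives the \emph{reversed} field $\cV_h^{-\rho}$.

The \emph{$h$-order} $<$ sorts the cells by value and breaks ties by dimension. We index $D$ by this order, and its transpose $D^\perp$ by the opposite one. The \emph{low} of a non-zero column is the position of its last non-zero entry. The \emph{lazy reduction} visits the columns from left to right. As long as the current column has the same low as an earlier one, that earlier column is added to it. The result is
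\[
D=RU,\qquad D^\perp=R^\perp U^\perp,
\]
where the non-zero columns of $R$, and those of $R^\perp$, have distinct lows. The matrices $U$ and $U^\perp$, which record the additions, are upper unitriangular in their respective orders and relate only cells of equal dimension.

Each non-zero column $R[:,y]$ gives a \emph{birth-death pair} $\beta=(\bth\beta,\dth\beta)=(\low R[:,y],y)$. We write $\bd(h)$ for the set of all pairs, and $\upbd(h)$ for the \emph{off-diagonal} ones, those with $h(\bth\beta)<h(\dth\beta)$. No cell lies in two pairs: the identity $DR[:,\dth\beta]=0$ expresses $D[:,\bth\beta]$ as a sum of earlier columns, so $R[:,\bth\beta]=0$.

\begin{observation}\label{obs:vectors}
Every vector $(x,y)$ is a birth-death pair, with $R[:,y]=D[:,y]$ and $R^\perp[:,x]=D^\perp[:,x]$. Thus the diagonal pairs are the vectors, and the off-diagonal pairs consist of critical cells.
\end{observation}

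\begin{proof}
The cells $x$ and $y$ are consecutive, so $x$ is the last facet of $y$, and $y$ is the first cofacet of $x$. In either matrix, all earlier columns therefore vanish at the low of the column in question, and nothing is added to it.
\end{proof}

\noindent For distinct $\alpha,\beta\in\upbd(h)$, the \emph{homological relation} $\beta\homo\alpha$ means $U[\dth\beta,\dth\alpha]=1$, and the \emph{cohomological relation} $\beta\cohomo\alpha$ means $U^\perp[\bth\beta,\bth\alpha]=1$.

\begin{definition}[Forbidden regions~\cite{LFLM}]
The \emph{forbidden regions} of the death cell and of the birth cell of $\alpha\in\upbd(h)$ are, respectively,
\begin{align*}
\fhR_h(\alpha)&=\bigcup_{\beta\homo\alpha}[-\infty,h(\bth\beta)]\times[-\infty,h(\dth\beta)]\ \cup\bigcup_{\dth\alpha\flow x}[-\infty,h(x)]^2,\\
\fcR_h(\alpha)&=\bigcup_{\beta\cohomo\alpha}[h(\bth\beta),+\infty]\times[h(\dth\beta),+\infty]\ \cup\bigcup_{y\flow\bth\alpha}[h(y),+\infty]^2,
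\end{align*}
where $\beta$ runs over off-diagonal pairs and $x,y$ over critical cells.
\end{definition}

\noindent From now on, $\alpha=(s,t)$ satisfies the assumptions of Theorem~\ref{thm:main}, and $\rho$ is its path~\eqref{eq:path}.

\section{Homology and cohomology relations under elimination}\label{sec:relations}

\subsection{Pivot decompositions}

We say that a column \emph{ends} at its last non-zero entry and that a row \emph{starts} at its first one. If some columns end at distinct places, then their sum ends at the latest of these places.

\begin{definition}
Let $N$ be a matrix with ordered rows and columns. Let $P$ be a set of positions $\beta=(\bth\beta,\dth\beta)$, no two in the same row or column. A \emph{pivot decomposition of $N$ over $P$} is an identity $N=\sum_{\beta\in P}c_\beta u_\beta$ in which each column $c_\beta$ ends at $\bth\beta$ and each row $u_\beta$ starts at $\dth\beta$.
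\end{definition}

\begin{lemma}\label{lem:unique}
All pivot decompositions of $N$ are over the same set $P$.
\end{lemma}

\begin{proof}
Restrict a decomposition to the rows $\ge x$ and the columns $\le y$. Only the terms with $\bth\beta\ge x$ and $\dth\beta\le y$ survive. Their truncated columns are linearly independent, and so are their truncated rows. Hence the number of these terms is the rank of the submatrix. These numbers, for all $x$ and $y$, determine $P$ by inclusion--exclusion.
\end{proof}

\noindent Expanding $RU$ and the transpose of $R^\perp U^\perp$ gives two pivot decompositions of $D$ in the $h$-order. The first is over $\bd(h)$, so by Lemma~\ref{lem:unique} the second is too, which is the duality of~\cite{Dualities}. Explicitly,
\begin{align}
D&=\sum_{\beta\in\bd(h)}r_\beta u_\beta, & r_\beta&=R[:,\dth\beta], & u_\beta&=U[\dth\beta,:],\label{eq:hom}\\
D&=\sum_{\delta\in\bd(h)}p_\delta q_\delta, & p_\delta&=U^\perp[\bth\delta,:]^{\mathsf T}, & q_\delta&=R^\perp[:,\bth\delta]^{\mathsf T}.\label{eq:cohom}
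\end{align}

\subsection{Removing the vectors}

Let $W$ be the span of the columns $D[:,y]$, where $y$ runs over the heads of $\cV_h$.

\begin{lemma}\label{lem:morse}
For each column $c\in\mathbb Z_2^X$, exactly one element $\pi c$ of $c+W$ vanishes on all tails. The map $\pi$ is linear, and $M:=\pi D$ has the pivot decomposition
\begin{equation}\label{eq:morse}
M=\sum_{\beta\in\upbd(h)}z_\beta u_\beta,\qquad z_\beta:=\pi r_\beta .
\end{equation}
Moreover, $z_\beta=Dv_\beta$ for a column $v_\beta$ supported on cells $\le\dth\beta$.
\end{lemma}

\begin{proof}
For a vector $(x,y)$, the column $D[:,y]$ ends at $x$. So every non-zero element of $W$ ends at a tail, which gives uniqueness. For existence, go through the vectors $(x,y)$ from last to first, and add $D[:,y]$ whenever the current column is non-zero at $x$. Uniqueness implies that $\pi$ is linear and vanishes on $W$.

Now apply $\pi$ to~\eqref{eq:hom}. The diagonal terms disappear by Observation~\ref{obs:vectors}. If $\beta$ is off-diagonal, then $r_\beta=DU^{-1}[:,\dth\beta]$ is a sum of columns of $D$ with indices $\le\dth\beta$, and it ends at the critical cell $\bth\beta$. The procedure above adds to it only columns $D[:,y]$ with $y<\bth\beta$, which preserves both properties.
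\end{proof}

\noindent On the critical cells, $M$ is the boundary matrix of the Morse complex, although we do not need this fact. The rows $u_\beta$ in~\eqref{eq:morse} record the homological relations by definition. The next lemma shows that the columns are controlled by the cohomological ones.

\begin{lemma}\label{lem:dominate}
If $\gamma\in\upbd(h)$ and $z_\gamma[s]=1$, then some $\delta\in\upbd(h)$ satisfies $U^\perp[\bth\delta,s]=1$, $\bth\delta\le\bth\gamma$ and $\dth\delta\le\dth\gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cohom}, the column $z_\gamma=Dv_\gamma$ is the sum of those $p_\delta$ for which $q_\delta v_\gamma=1$. Choose one of them with $p_\delta[s]=1$, that is, with $U^\perp[\bth\delta,s]=1$. The summands end at distinct cells, so $\bth\delta\le\bth\gamma$. The supports of $q_\delta$ and $v_\gamma$ meet, so $\dth\delta\le\dth\gamma$. Finally, if $\delta$ were a vector, Observation~\ref{obs:vectors} would give $1=q_\delta v_\gamma=D[\bth\delta,:]\,v_\gamma=z_\gamma[\bth\delta]$, whereas $z_\gamma$ vanishes on tails.
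\end{proof}

\subsection{Removing the pair}

\begin{proposition}\label{prop:eliminate}
We have $M[s,t]=1$, and the matrix $\hat M:=M+M[:,t]\,M[s,:]$ has a pivot decomposition over $\upbd(h)\setminus\{\alpha\}$ in the $h$-order.
\end{proposition}

\begin{proof}
Put $P=\upbd(h)\setminus\{\alpha\}$ and
\[
A=\{\beta\in P: u_\beta[t]=1\},\qquad B=\{\gamma\in P: z_\gamma[s]=1\}.
\]
Every $\beta\in A$ satisfies $\beta\homo\alpha$ and $\dth\beta<t$, and every $\gamma\in B$ satisfies $s<\bth\gamma$. We claim that
\begin{equation}\label{eq:gap}
\bth\beta<\bth\gamma\quad\text{or}\quad\dth\beta<\dth\gamma\qquad\text{for all }\beta\in A,\ \gamma\in B.
\end{equation}
If this fails for $\beta$ and $\gamma$, then the pair $\delta$ from Lemma~\ref{lem:dominate} has $\bth\delta\le\bth\beta$ and $\dth\delta\le\dth\beta<t$. In particular $\delta\ne\alpha$, so $\delta\cohomo\alpha$. The point $(h(\bth\beta),h(\dth\beta))$ then lies in both forbidden regions, a contradiction.

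By~\eqref{eq:gap}, the sets $A$ and $B$ are disjoint. Thus~\eqref{eq:morse} gives $M[s,t]=1+\#(A\cap B)=1$, and
\[
\hat M=z_\alpha u_\alpha+\sum_{\beta\in P}z_\beta u_\beta+\Big(z_\alpha+\sum_{\beta\in A}z_\beta\Big)\Big(u_\alpha+\sum_{\gamma\in B}u_\gamma\Big).
\]
The two copies of $z_\alpha u_\alpha$ cancel. To absorb the other terms of the product, set
\begin{align*}
\hat z_\gamma&=z_\gamma+z_\alpha+\sum_{\beta\in A,\ \bth\beta<\bth\gamma}z_\beta &&\text{for }\gamma\in B,\\
\hat u_\beta&=u_\beta+u_\alpha+\sum_{\gamma\in B,\ \bth\gamma<\bth\beta}u_\gamma &&\text{for }\beta\in A,
\end{align*}
and let $\hat z_\beta=z_\beta$ and $\hat u_\beta=u_\beta$ in all other cases. As $A\cap B=\emptyset$, no term has both of its factors changed, and each $z_\beta u_\gamma$ with $(\beta,\gamma)\in A\times B$ is used exactly once. Hence $\hat M=\sum_{\beta\in P}\hat z_\beta\hat u_\beta$. The columns added to $z_\gamma$ end before $\bth\gamma$. The rows added to $u_\beta$ start after $\dth\beta$, by~\eqref{eq:gap} and $\dth\beta<t$. So this is a pivot decomposition over $P$.
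\end{proof}

\section{Constructing the function}\label{sec:function}

\subsection{Cells that move with the pair}

Raising $s$ and lowering $t$ affects the cells of
\[
S=\{s\}\cup\{x\in X: x\flow s\},\qquad T=\{t\}\cup\{x\in X: t\flow x\}.
\]
Since $\rho$ is the only path from $t$ to $s$, its cells are exactly those of $S\cap T$.

\begin{lemma}\label{lem:closed}
Let $x$ be a facet of $y$. If $x\in S$, then $y\in S$. If $y\in T$, then $x\in T$. Moreover, $S$ and $T$ are unions of level sets of $h$.
\end{lemma}

\begin{proof}
Both implications are clear when $y\to x$ is an arc, so assume that $(x,y)$ is a vector.

For the first, use induction on $\dim x$. As $x\ne s$, there is an arc $x\to w$ with $w\in S$. Either $w=y$, and we are done, or $w$ is a facet of $x$. In the latter case, $D^2[w,y]=0$ yields a cell $x'\ne x$ that is a cofacet of $w$ and a facet of $y$. Then $x'\in S$ by induction, and $y\to x'$ is an arc, so $y\in S$.

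The second is symmetric, with descending induction on $\dim y$. There is an arc $w\to y$ with $w\in T$. Unless $w=x$, some $y'\ne y$ is a facet of $w$ and a cofacet of $x$. Then $y'\in T$, and $y'\to x$ is an arc.

For a vector $(x,y)$, the arc $x\to y$ gives the converse of both implications, which proves the last claim.
\end{proof}

\subsection{Reversing the path}

\begin{proposition}\label{prop:function}
There is a dMf $h'$ with $\cV_{h'}=\cV_h^{-\rho}$ that agrees with $h$ on $\crit(\cV_{h'})=\crit(\cV_h)\setminus\{s,t\}$. It satisfies $\max_x|h(x)-h'(x)|\le h(t)-h(s)$.
\end{proposition}

\begin{proof}
Let $a$ be the largest value $h(x)$ of a critical cell with $t\flow x$, so that $h(s)\le a<h(t)$. Let $b$ be the next value of $h$ above $a$. Every critical cell $y$ with $y\flow s$ has $h(y)>a$, since otherwise $(a,a)$ would lie in both forbidden regions. Therefore $s$ and $t$ are the only critical cells in
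\[
Q=\{x\in T: h(x)>a\}\ \cup\ \{x\in S: h(x)\le a\}.
\]
The set $Q$ splits into three blocks: $Q\setminus S$, $S\cap T$ and $Q\setminus T$. By Lemma~\ref{lem:closed}, the first and the third are unions of vectors. Form the following list:
\begin{enumerate}[label=(\arabic*),nosep]
\item the vectors in $Q\setminus S$, by increasing $h$;
\item the new vectors $(x_0,y_0),\dots,(x_m,y_m)$, which cover $S\cap T$;
\item the vectors in $Q\setminus T$, by increasing $h$.
\end{enumerate}
Define $h'$ by giving the listed vectors strictly increasing values in the open interval $(a,b)$, and by $h'=h$ outside $Q$. The level sets of $h'$ are then the members of $\cV_h^{-\rho}$, and the remaining critical cells keep their values. Both functions map $Q$ into $[h(s),h(t)]$, which gives the bound. It remains to check that $h'(x)\le h'(y)$ when $x$ is a facet of $y$. This is clear if neither cell is in $Q$.

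\emph{Only $x$ is in $Q$.} If $h(y)\le a$, then $h(x)\le a$, so $x\in S$. Lemma~\ref{lem:closed} would then put $y$ in $S$, and so in $Q$. Hence $h'(y)=h(y)\ge b>h'(x)$.

\emph{Only $y$ is in $Q$.} If $h(x)>a$, then $h(y)>a$, so $y\in T$. Lemma~\ref{lem:closed} would then put $x$ in $T$, and so in $Q$. Hence $h'(x)=h(x)\le a<h'(y)$.

\emph{Both are in $Q$.} By Lemma~\ref{lem:closed}, the block of $y$ does not precede that of $x$. Within the first and the third block, the order of values is unchanged. Within the second, $x=x_j$ and $y=y_i$ for some $i$ and $j$. If $j>i$, the arc $y_i\to x_j$ would shorten $\rho$ to a second path from $t$ to $s$. So $j\le i$, and $h'(x)\le h'(y)$.
\end{proof}

\section{Final step and summary}\label{sec:final}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h'$ from Proposition~\ref{prop:function}. Only its pairing is left to determine. Let $W'$ and $M'$ be the space and the matrix of Lemma~\ref{lem:morse} for $h'$.

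By~\eqref{eq:path}, the tails of $\cV_{h'}$ are the old tails and $s$, and its heads are the old heads and $t$. So $W'$ contains $W$ and $D[:,t]$, and hence also $M[:,t]$. It follows that each column
\[
\hat M[:,y]=M[:,y]+M[s,y]\,M[:,t]
\]
lies in $D[:,y]+W'$. This column vanishes on the old tails, and it vanishes at $s$ because $M[s,t]=1$. The uniqueness in Lemma~\ref{lem:morse} gives $M'=\hat M$.

Thus one matrix has two pivot decompositions: over $\upbd(h')$ in the $h'$-order, by Lemma~\ref{lem:morse}, and over $\upbd(h)\setminus\{\alpha\}$ in the $h$-order, by Proposition~\ref{prop:eliminate}. All these pairs have their cells in $K=\crit(\cV_{h'})$, so both identities remain pivot decompositions when restricted to the rows and columns in $K$. On $K$ the two orders coincide. By Lemma~\ref{lem:unique}, $\upbd(h')=\upbd(h)\setminus\{\alpha\}$.
\end{proof}

\subsection{Complexity}

Given the $h$-order and an eligible pair, the construction of $h'$ consists of two graph searches, for $S$ and $T$, and a bounded number of passes through the cells. The number of operations is therefore linear in the number of cells and facet incidences. The $O(c\cdot n)$ algorithm of~\cite{LFLM}, for $c$ pairs and $n$ cells, does more: it also returns the relations between the pairs of $h'$, for use in the next cancellation. That update is not part of Theorem~\ref{thm:main}, and we do not reprove it.

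\subsection{Summary}

Disjointness of the forbidden regions was used twice. The quadrants coming from relations give~\eqref{eq:gap}, which protects the pairing. The quadrants coming from gradient paths give the level $a$, which protects the critical values. The argument suggests two questions.
\begin{enumerate}[label=(\arabic*)]
\item Can the relations of $h'$ be recovered from the factors $\hat z_\beta$ and $\hat u_\beta$ faster than by transpositions?
\item Does Proposition~\ref{prop:eliminate} have a useful block version that eliminates several pairs together? This would bear on the question of parallel cancellation raised in~\cite{LFLM}.
\end{enumerate}

\end{document}
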